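# On the Brauer modules of quasilocal fields and the exact scope of the norm limitation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brauer groups of the finite separable extensions of a nonreal quasilocal field $E$ are the groups of invariants of a single Galois module $B(E)$. We determine the modules that occur in this way, over any given ground field. For every quasilocal $E$, we compute all norm residue groups $E^*/N(R/E)$ in terms of $B(E)$. This yields class fields, a criterion for norm limitation, and a description of the classes of finite groups which can be its exact range of validity. The results strengthen the first two parts of a realization theorem of Chipchakov, disprove its other two parts, and replace them by correct statements.

*Key words:* Quasilocal field; Brauer group; Corestriction; Norm group; Class field; Coprime action; Brauer–Severi variety.

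*Mathematics Subject Classification:* Primary 12F10, 16K50; Secondary 12G05.

## 1. Introduction and statements of the main results

A field $F$ is *primarily quasilocal* (PQL) if each cyclic extension $F'/F$ embeds in every central division $F$-algebra of index divisible by $[F':F]$. It is *quasilocal* if all its finite extensions are PQL. We study two questions about such fields: which Brauer groups their finite extensions can have, and how these groups determine the norm groups.

For a field $K$, let $G_K=G(K_{\rm sep}/K)$. Let ${\rm Fe}(K)$ be the set of finite extensions of $K$ in $K_{\rm sep}$, and ${\rm Gal}(K)$ the subset of Galois ones. We write $\rho_{K/F}$ and ${\rm Cor}_{F/K}$ for scalar extension and corestriction of Brauer groups, and $A_p$ for the $p$-component of a torsion group $A$. For $R\in{\rm Fe}(K)$, $N(R/K)$ is the norm group and $R_{\rm Ab}$ is the maximal abelian extension of $K$ in $R$. We call $R/K$ *norm-limited* if $N(R/K)=N(R_{\rm Ab}/K)$. The classes of finite groups and of finite nilpotent groups are denoted by ${\rm Fin}$ and ${\rm Nil}$. A nonempty subclass of ${\rm Fin}$ is *abelian closed* if it is closed under subgroups, quotients, finite direct products and extensions with abelian kernel.

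Our point of departure is Chipchakov's paper [7]. Its Theorem 1.1 gives two sufficient conditions for norm limitation over a quasilocal field $E$:

**(1.1)** $R/E$ is norm-limited if $\rho_{E/M}$ is onto for some $M\in{\rm Gal}(E)$ containing $R$, or if $N(R/E)$ contains the norm group of a finite abelian extension.

Its Theorem 1.2 makes the following assertion.

**(1.2)** Let $E_0$ be a field, $T$ a divisible abelian torsion group, and $T_0\subseteq{\rm Br}(E_0)$ a subgroup embeddable in $T$. Let $\chi\subseteq\chi'$ be classes of finite groups, each of which is abelian closed or equal to ${\rm Nil}$. Then $E_0$ is separably closed in a nonreal quasilocal field $E$ such that:

(i) ${\rm Br}(E)\cong T$, $T_0$ injects into ${\rm Br}(E)$, and all finite groups are Galois groups over $E$;

(ii) every subextension $R/E$ of a Galois extension with group in $\chi$ is norm-limited, and $\rho_{E/R}$ is onto if $\chi\ne{\rm Nil}$;

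(iii) no finite Galois extension with group outside $\chi'$ is norm-limited;

(iv) every $G\in\chi'\setminus\chi$ is the group of a norm-limited extension of $E$, and also of one which is not norm-limited.

Complete descriptions of the norm groups have been obtained for Henselian discrete valued strictly quasilocal fields [3] and for formally real quasilocal fields [6]. Extensions with nilpotent Galois group are treated in [2] and [5].

To state our results we introduce two modules. For a prime $p$, let $K_{p'}$ be the compositum of the fields in ${\rm Gal}(K)$ of degree prime to $p$. The group $\Delta_p(K)=G(K_{\rm sep}/K_{p'})$ is topologically generated by the pro-$p$-subgroups of $G_K$. A discrete torsion $G_K$-module $A$ is called *coprime* if $\Delta_p(K)$ acts trivially on $A_p$, for every $p$. The *Brauer module* and the *character module* of $K$ are the coprime modules
$$B(K)=\bigoplus_p{\rm Br}(K_{p'})_p,\qquad C(K)=\bigoplus_p{\rm Hom}_{\rm cont}(\Delta_p(K),\mathbb Q_p/\mathbb Z_p).$$
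Each $c\in K^*$ defines a $G_K$-homomorphism $C(K)\to B(K)$, which sends $\psi\in C(K)_p$ to the class $(\psi,c)$ of the corresponding cyclic $K_{p'}$-algebra.

For $R\in{\rm Fe}(K)$, let $C(R/K)$ be the largest submodule of $C(K)$ whose $p$-component vanishes on $\Delta_p(K)\cap G_R$, for all $p$. This module is finite and is computed by group theory. Suppose that $R\subseteq M\in{\rm Gal}(K)$, and let $\Delta$ be the subgroup of $G(M/K)$ generated by its $p$-elements. Then $C(R/K)_p$ consists of the homomorphisms $\Delta\to\mathbb Q_p/\mathbb Z_p$ which vanish on all $G(M/K)$-conjugates of $\Delta\cap G(M/R)$. A simple module is called *nontrivial* if $G_K$ acts on it nontrivially.

**Theorem 1.1.** *Let $E$ be a quasilocal field and $R\in{\rm Fe}(E)$. Then:*

(i) *The map $c\mapsto(\,\cdot\,,c)$ induces an isomorphism*
$$E^*/N(R/E)\cong{\rm Hom}_{G_E}(C(R/E),B(E));$$

(ii) *$R/E$ is norm-limited if and only if no nontrivial composition factor of $C(R/E)$ embeds in $B(E)$.*

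Part (ii) replaces the sufficient conditions (1.1) by a criterion. Part (i) gives class fields over every quasilocal field (Proposition 6.1). The second theorem classifies the Brauer modules of nonreal quasilocal fields. A field extension is *regular* if it is separable and the ground field is algebraically closed in it.

**Theorem 1.2.** (i) *If $E$ is a nonreal quasilocal field, then $B(E)$ is divisible, and ${\rm Br}(F)$ is canonically isomorphic to $B(E)^{G_F}$, for each $F\in{\rm Fe}(E)$.*

(ii) *Let $E_0$ be a field, $B$ a divisible coprime $G_{E_0}$-module, and $\varphi\colon B(E_0)\to B$ a $G_{E_0}$-homomorphism. Then there exist a nonreal quasilocal regular extension $E/E_0$ and a $G_E$-isomorphism $B(E)\cong B$ which turns the natural map $B(E_0)\to B(E)$ into $\varphi$. Moreover, $E$ can be chosen so that all finite groups are Galois groups over it.*

Thus one can prescribe the Brauer groups of all extensions $FE$, $F\in{\rm Fe}(E_0)$, together with their Galois action. Taking $B=T$ with trivial action gives the case $\chi={\rm Fin}$ of (1.2).

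Let ${\rm Aff}$ be the class of groups $U\rtimes Q$, where $U$ is an elementary abelian $p$-group, for some $p$, and $Q\ne1$ is a group of order prime to $p$ acting faithfully and irreducibly on $U$. For any class $\chi\subseteq{\rm Fin}$, put
$$\widehat\chi=\{G\in{\rm Fin}\colon\ \text{every quotient of $G$ lying in ${\rm Aff}$ belongs to }\chi\}.$$
If $\chi$ is closed under quotients, then $\chi\subseteq\widehat\chi$.

**Theorem 1.3.** *Let $E_0$ be a field, $T$ a divisible abelian torsion group, $h\colon{\rm Br}(E_0)\to T$ any homomorphism, and $\chi\subseteq\chi'$ arbitrary classes of finite groups. Then $E_0$ has a nonreal quasilocal regular extension $E$ with the following properties:*

(i) *Some isomorphism ${\rm Br}(E)\cong T$ turns $\rho_{E_0/E}$ into $h$, and all finite groups are Galois groups over $E$;*

(ii) *If $E\subseteq R\subseteq M\in{\rm Gal}(E)$ and $G(M/E)\in\widehat\chi$, then $R/E$ is norm-limited. If $\chi$ is abelian closed and $G(M/E)\in\chi$, then $\rho_{E/R}$ is onto;*

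(iii) *No $M\in{\rm Gal}(E)$ with $G(M/E)\notin\widehat{\chi'}$ is norm-limited;*

(iv) *Each $G\in\widehat{\chi'}\setminus\widehat\chi$ is the Galois group of a norm-limited extension of $E$, and also of one which is not norm-limited.*

An embedding $T_0\to T$ extends to ${\rm Br}(E_0)$, so Theorem 1.3 contains (1.2) (i) and (ii). The passage from $\chi$ to $\widehat\chi$ cannot be avoided, as the next statement shows. Call $\chi$ *exact* if there is a quasilocal field $E$ over which all finite groups occur, such that $M\in{\rm Gal}(E)$ is norm-limited precisely when $G(M/E)\in\chi$.

**(1.3)** (i) *Let $E$ be quasilocal. If all its Galois extensions with groups in $\chi$ are norm-limited, then so are all those with groups in $\widehat\chi$. In particular, $N(M/E)=E^*$ whenever $G(M/E)$ is a nonabelian finite simple group.*

(ii) *A class $\chi$ is exact if and only if $\chi=\widehat\chi$. The only exact formation is ${\rm Fin}$.*

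Here a formation is a class closed under quotients and finite subdirect products. In the language of [8], the exact classes are the Schunck classes with boundary in ${\rm Aff}$. One also obtains the following correction to [7].

**(1.4)** *Assertion (1.2) is true if and only if $\chi=\chi'={\rm Fin}$. It becomes true for all the classes it allows if (iii) and (iv) are restricted to solvable groups.*

The plan is as follows. Section 2 characterizes nonreal quasilocal fields by their Brauer modules and proves Theorem 1.2 (i). Theorems 1.1, 1.2 (ii) and 1.3 are proved in Sections 3, 4 and 5, respectively. Section 6 contains the class field correspondence, the proofs of (1.3) and (1.4), and the questions we leave open. The only result on quasilocal fields used without proof is statement (2.2), taken from [4].

## 2. Preliminaries on coprime modules and corestrictions

The following facts come from averaging over finite groups of order prime to $p$.

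**(2.1)** (i) For a closed subgroup $H$ of $G_K$, the functor $A\mapsto A^H$ is exact on coprime modules, and $A^H$ is a direct summand of the abelian group $A$.

(ii) A coprime module $A$ is the direct sum of its $V$-components, where $V$ runs through the simple coprime modules. All simple subquotients of the $V$-component are isomorphic to $V$. The components of the trivial modules add up to $A^{G_K}$.

(iii) A divisible coprime module $B$ is injective in the category of coprime modules.

For (ii), recall that each block of $\mathbb Z_p[Q]$ has only one simple module when $p\nmid|Q|$. For (iii), Zorn's lemma reduces the problem to extending a homomorphism from a submodule of a finite $p$-primary module $A$. If $H$ is the kernel of the action on $A$, extend it to a group homomorphism into the divisible group $B_p^H$, and average over $G_K/H$.

Let $V$ be a simple coprime module of exponent $p$. We denote by $Q_V$ the image of $G_K$ in ${\rm Aut}(V)$, and by $I(V)$ the $V$-component of $(\mathbb Q_p/\mathbb Z_p)[Q_V]$. The module $I(V)$ is nonzero, divisible and coprime.

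For $F\in{\rm Fe}(K)$, put $L=K_{p'}$ and $F_0=F\cap L$. Since $L/F_0$ is Galois of degree prime to $p$, the map $\rho_{F_0/L}$ identifies ${\rm Br}(F_0)_p$ with $B(K)_p^{G_F}$. On ${\rm Br}(F)_p$ define
$$\lambda_F=\rho_{F_0/L}\circ{\rm Cor}_{F/F_0}={\rm Cor}_{FL/L}\circ\rho_{F/FL}.$$
Summing over $p$ gives a map $\lambda_F\colon{\rm Br}(F)\to B(K)^{G_F}$. It is bijective for $F=K$.

The next statement is contained in [4, Theorems 3.1, 4.1 and Lemma 3.5].

**(2.2)** Let $F$ be a PQL-field and $F'/F$ a cyclic extension of prime degree $p$. Then $\rho_{F/F'}$ maps ${\rm Br}(F)_p$ onto ${\rm Br}(F')_p$, and its kernel consists of the elements killed by $p$. The group ${\rm Br}(F)_p$ is divisible unless $p=2$ and $F$ is formally real. In that case, $F(\sqrt{-1})$ is the maximal $2$-extension of $F$ and ${\rm Br}(F)_2$ has order $2$.

We say that a field $E$ *satisfies* $({\rm Q}_p)$ if, for each $F\in{\rm Fe}(E)$, the group ${\rm Br}(F)_p$ is divisible and ${\rm Cor}_{F'/F}$ is injective on ${\rm Br}(F')_p$ for all cyclic $F'/F$ of degree $p$. Under this condition, every corestriction between fields in ${\rm Fe}(E)$ is surjective on $p$-components, because ${\rm Cor}\circ\rho$ is multiplication by the degree. It is bijective on $p$-components for towers of cyclic extensions of degree $p$, and in particular for Galois $p$-extensions.

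**Lemma 2.1.** *A quasilocal field $E$ satisfies $({\rm Q}_p)$, unless $p=2$ and $E$ is formally real.*

*Proof.* Let $F\in{\rm Fe}(E)$ and let $F'/F$ be cyclic of degree $p$. By (2.2), an element of ${\rm Br}(F')_p$ has the form $\rho_{F/F'}(\alpha)$, with $\alpha\in{\rm Br}(F)_p$. Its corestriction is $p\alpha$, and if this is zero, then $\rho_{F/F'}(\alpha)=0$.

For divisibility, let $M\in{\rm Gal}(F)$ split a nonzero element of ${\rm Br}(F)_p$, and let $F_1$ be the fixed field of a Sylow $p$-subgroup of $G(M/F)$. Then $F_1$ has a cyclic extension of degree $p$, so ${\rm Br}(F_1)_p$ is divisible by (2.2). The map ${\rm Cor}_{F_1/F}$ sends this group onto ${\rm Br}(F)_p$. ∎

**Lemma 2.2.** *A field $E$ satisfies $({\rm Q}_p)$ if and only if $B(E)_p$ is divisible and $\lambda_F$ is injective on ${\rm Br}(F)_p$, for every $F\in{\rm Fe}(E)$. In this case, $\lambda_F$ maps ${\rm Br}(F)_p$ isomorphically onto $B(E)_p^{G_F}$. Equivalently, ${\rm Cor}_{F/F\cap E_{p'}}$ is bijective on $p$-components.*

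*Proof.* Assume $({\rm Q}_p)$. Then $B(E)_p$ is a direct limit of divisible groups, so it is divisible. Take $M\in{\rm Gal}(E)$ containing $F$, let $\Delta$ be generated by the $p$-elements of $G(M/E)$, and put $L=M^\Delta=M\cap E_{p'}$.

If $P$ is a Sylow $p$-subgroup, then ${\rm Cor}_{M/M^P}$ is $P$-invariant and injective on ${\rm Br}(M)_p$. Hence $P$ acts trivially on ${\rm Br}(M)_p$. As this holds for every $P$, the group $\Delta$ acts trivially too. It follows that $\rho_{L/M}\circ{\rm Cor}_{M/L}$ is multiplication by $|\Delta|$ on the divisible group ${\rm Br}(M)_p$. So each $x\in{\rm Br}(M)_p$ equals $\rho_{L/M}(y)$, for some $y\in{\rm Br}(L)_p$.

Suppose that ${\rm Cor}_{M/L}(x)=0$. Then $|P|y=0$, whence ${\rm Cor}_{M/M^P}(x)=|P|\rho_{L/M^P}(y)=0$, and $x=0$. Thus ${\rm Cor}_{M/L}$ is injective on $p$-components. Since ${\rm Cor}_{M/FL}$ is surjective on them, ${\rm Cor}_{FL/L}$ is injective as well. Finally, $\rho_{F/FL}$ is injective on ${\rm Br}(F)_p$ because $p\nmid[FL:F]$. Therefore $\lambda_F$ is injective on ${\rm Br}(F)_p$.

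Conversely, assume the stated conditions and put $F_0=F\cap E_{p'}$. By (2.1) (i), ${\rm Br}(F_0)_p$ is divisible. So ${\rm Cor}_{F/F_0}$ is surjective on $p$-components, hence bijective, and ${\rm Br}(F)_p$ is divisible. If $F'/F$ is cyclic of degree $p$, then $G_{F'}\Delta_p(E)=G_F\Delta_p(E)$, that is, $F'\cap E_{p'}=F_0$. Hence $\lambda_{F'}=\lambda_F\circ{\rm Cor}_{F'/F}$ on ${\rm Br}(F')_p$, which proves $({\rm Q}_p)$. ∎

These two lemmas prove Theorem 1.2 (i). Our constructions use the converse.

**Proposition 2.3.** *A field $E$ is nonreal and quasilocal if and only if $B(E)$ is divisible and $\lambda_F$ is injective for every $F\in{\rm Fe}(E)$.*

*Proof.* It remains to show that $E$ is nonreal and quasilocal if it satisfies $({\rm Q}_p)$ for all $p$. It is nonreal, since otherwise the divisible group ${\rm Br}(E)$ would map onto the Brauer group $\mathbb Z/2\mathbb Z$ of a real closure.

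The conditions $({\rm Q}_p)$ pass to finite separable extensions. Let $\tilde F/F$ be finite and purely inseparable, where $F\in{\rm Fe}(E)$ has characteristic $q>0$. The $G_F$-module $A=\tilde F_{\rm sep}^*/F_{\rm sep}^*$ is $q$-primary, and ${\rm cd}_q(G_F)\le1$ [14, II.2.2]. For $F_1\in{\rm Fe}(F)$, we therefore have exact sequences
$$H^1(G_{F_1},A)\to{\rm Br}(F_1)\to{\rm Br}(F_1\tilde F)\to0.$$
They commute with corestriction, and corestriction is surjective on their left-hand terms [14, I.3.3, Lemme 4]. In particular, ${\rm Br}(F_1\tilde F)$ is divisible. Let $F_2/F_1$ be cyclic of degree $p$, and let $x\in{\rm Br}(F_2\tilde F)_p$ have zero corestriction to $F_1\tilde F$. By the surjectivity just noted, $x$ has a preimage in ${\rm Br}(F_2)_p$ with zero corestriction to $F_1$. Hence $x=0$. So all finite extensions of $E$ satisfy all $({\rm Q}_p)$, and it suffices to prove that $E$ is PQL.

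Let $F_2/F_1$ be a tower of $k$ cyclic extensions of degree $p$, with $F_1\in{\rm Fe}(E)$. Injectivity of the corestriction gives:

**(2.3)** For $\alpha\in{\rm Br}(F_1)_p$, the elements $\rho_{F_1/F_2}(\alpha)$ and $p^k\alpha$ have the same order.

Suppose that $F\in{\rm Fe}(E)$ and $\alpha\in{\rm Br}(F)$ has order $p^n$. Choose $M\in{\rm Gal}(F)$ splitting $\alpha$, and let $F_1$ be the fixed field of a Sylow $p$-subgroup of $G(M/F)$. Then $p^n\mid[M:F_1]$, and by (2.3), a subextension of $M/F_1$ of degree $p^n$ splits $\alpha$. So $\alpha$ has index $p^n$. Consequently, index equals exponent over every $F\in{\rm Fe}(E)$.

Now let $D$ be a central division $E$-algebra, and $F/E$ a cyclic extension of degree $m\mid{\rm ind}(D)$. Applying (2.3) to each primary component gives ${\rm ind}(D\otimes_EF)={\rm ind}(D)/m$. This means that $F$ embeds in $D$ [13, Sect. 13.4]. ∎

## 3. The reciprocity law and the proof of Theorem 1.1

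Fix a prime $p$, and write $H^\vee={\rm Hom}(H,\mathbb Q_p/\mathbb Z_p)$ for a finite group $H$. We use the two projection formulae for a finite separable extension [15, Ch. XIV]:
$${\rm Cor}({\rm res}\,\psi,u)=(\psi,Nu),\qquad{\rm Cor}(\psi',c)=({\rm cor}\,\psi',c).$$
The first lemma is known in substance [2; 5, Theorem 3.1]. We prove it in the form needed here.

**Lemma 3.1.** *Let $F$ satisfy $({\rm Q}_p)$, and let $M/F$ be a finite Galois $p$-extension with group $P$. Put $D={\rm Br}(F)_p$. Then the map $\theta\colon F^*\to{\rm Hom}(P^\vee,D)$, $\theta(c)(\psi)=(\psi,c)$, is onto and has kernel $N(M/F)$.*

*Proof.* If $|P|=p$, this follows from $F^*/N(M/F)\cong{\rm Br}(M/F)=\{d\in D\colon pd=0\}$. We proceed by induction on $|P|$.

Let $P'\subset P$ be a subgroup of index $p$, let $\sigma$ generate $P/P'$, and put $F'=M^{P'}$. Define
$$\theta'\colon F'^*\to{\rm Hom}(P'^\vee,D),\qquad\theta'(u)(\psi')={\rm Cor}_{F'/F}(\psi',u).$$
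Since ${\rm Cor}_{F'/F}$ is bijective on $p$-components, the inductive hypothesis says that $\theta'$ is onto with kernel $N(M/F')$. Let $r\colon P^\vee\to P'^\vee$ be the restriction and $N=N_{F'/F}$. Then
$$\theta(Nu)=\theta'(u)\circ r,\qquad\theta'(\sigma^{-1}u)=\theta'(u)\circ\sigma .$$
The kernel of $r$ is $(P/P')^\vee$. Its image is ${\rm Ker}(\sigma-1)$, because $H^2(P/P',\mathbb Q_p/\mathbb Z_p)=0$.

Let $f\in{\rm Hom}(P^\vee,D)$. By the case of degree $p$, some $\theta(c)$ agrees with $f$ on ${\rm Ker}(r)$. As $D$ is divisible, $f-\theta(c)=\theta'(u)\circ r$ for some $u$. So $f=\theta(c\,Nu)$.

Clearly $\theta$ kills $N(M/F)$. Conversely, let $\theta(c)=0$. By the case of degree $p$, $c=Nu$ for some $u$, and $\theta'(u)$ vanishes on ${\rm Ker}(\sigma-1)$. Divisibility of $D$ gives $w\in F'^*$ with
$$\theta'(u)=\theta'(w)\circ(\sigma-1)=\theta'(\sigma^{-1}(w)/w).$$
Hence $u\in(\sigma^{-1}(w)/w)N(M/F')$, and $c\in N(M/F)$. ∎

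**Lemma 3.2.** *Let $E$ satisfy $({\rm Q}_p)$, and let $R\in{\rm Fe}(E)$. Then the map $E^*\to{\rm Hom}_{G_E}(C(R/E)_p,B(E)_p)$ is onto. Its kernel consists of the elements whose order modulo $N(R/E)$ is prime to $p$.*

*Proof.* Take $M\in{\rm Gal}(E)$ containing $R$, let $\Delta$ be generated by the $p$-elements of $G=G(M/E)$, and put
$$L=M^\Delta,\quad Q=G/\Delta,\quad Y=\Delta^\vee=C(M/E)_p,\quad Y_0=C(R/E)_p,\quad D={\rm Br}(L)_p.$$
Since $D=B(E)_p^{G_L}$, the target of our map is ${\rm Hom}_Q(Y_0,D)$. Consider the $Q$-homomorphism $\theta\colon L^*\to{\rm Hom}(Y,D)$ given by $\theta(a)(\psi)=(\psi,a)$. For a subgroup $Z\subseteq Y$, let ${\rm Ann}(Z)$ be the group of homomorphisms $Y\to D$ vanishing on $Z$. We claim that
$$\theta(N(R/E))={\rm Ann}(Y_0)^Q.\tag{3.1}$$

Let $P$ be a Sylow $p$-subgroup of $G(M/R)$ and $F=M^P$, so that $L\subseteq F$. As $p\nmid[F:R]$, the groups $N(R/E)$ and $N(F/E)$ have the same image under $\theta$. Put $Z=\{\psi\in Y\colon\psi|_P=0\}$. Since $P$ is a Sylow subgroup of $\Delta\cap G(M/R)$, we have $Y_0=\bigcap_{g\in Q}gZ$.

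For $u\in F^*$,
$$\theta(N_{F/L}u)(\psi)={\rm Cor}_{F/L}(\psi|_P,u).$$
By Lemma 2.2, ${\rm Cor}_{F/L}$ is bijective on $p$-components. So Lemma 3.1 shows that $\theta(N(F/L))$ consists of all homomorphisms which factor through the restriction $Y\to P^\vee$. As $D$ is divisible, this group is ${\rm Ann}(Z)$.

Hence $\theta(N(F/E))=\nu\,{\rm Ann}(Z)$, where $\nu=\sum_{g\in Q}g$. Divisibility of $D$ also gives $\sum_g g\,{\rm Ann}(Z)={\rm Ann}(Y_0)$. Therefore
$$\nu\,{\rm Ann}(Z)=\nu\,{\rm Ann}(Y_0)={\rm Ann}(Y_0)^Q,$$
the last equality holding because $p\nmid|Q|$. This proves (3.1).

The case $R=E$ of (3.1) shows that $\theta(E^*)={\rm Hom}_Q(Y,D)$. By (2.1), the restriction ${\rm Hom}_Q(Y,D)\to{\rm Hom}_Q(Y_0,D)$ is onto, and its kernel is ${\rm Ann}(Y_0)^Q$. So the map of the lemma is onto, with kernel $N(R/E)\cdot(E^*\cap{\rm Ker}\,\theta)$.

Its target is a $p$-group. It thus remains to show that each $c\in E^*\cap{\rm Ker}\,\theta$ has order prime to $p$ modulo $N(M/E)$. Let $P_1$ be a Sylow $p$-subgroup of $G$, and $F_1=M^{P_1}$. For $\psi\in P_1^\vee$, the character ${\rm cor}\,\psi$ lies in $Y$, so
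$${\rm Cor}_{F_1/L}(\psi,c)=({\rm cor}\,\psi,c)=0.$$
By Lemma 2.2, $(\psi,c)=0$. Lemma 3.1 now gives $c\in N(M/F_1)$, whence $c^{[F_1:E]}\in N(M/E)$. ∎

*Proof of Theorem 1.1.* (i) The group $E^*/N(R/E)$ has finite exponent, so we may treat one prime at a time. By Lemmas 2.1 and 3.2, only the case of $p=2$ and a formally real $E$ is left.

In this case, (2.2) applies to all extensions of $E$ of odd degree, as they are formally real. It shows that $4$ divides the degree of no $M\in{\rm Gal}(E)$, so every extension of even degree contains $\sqrt{-1}$. It also shows that $E^*=\pm E^{*2}$, that $E^{*2}=N(E(\sqrt{-1})/E)$ is $2$-divisible, and that $C(E)_2$ and $B(E)_2$ have order $2$. The nonzero $\psi\in C(E)_2$ corresponds to $E_{2'}(\sqrt{-1})$, and $(\psi,-1)\neq0$.

If $[R:E]$ is odd, both $2$-components in (i) vanish. If $[R:E]$ is even, then $C(R/E)_2=C(E)_2$, and the $2$-component of $E^*/N(R/E)$ is $E^*/E^{*2}$, generated by $-1$. This proves (i).

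(ii) We first show that $C(R_{\rm Ab}/E)=C(R/E)^{G_E}$. Keep the notation $M,G,\Delta$ of the last proof, and put $H=G(M/R)$, so that $R_{\rm Ab}$ is the fixed field of $H[G,G]$.

An element of $C(R_{\rm Ab}/E)_p$ lies in $C(R/E)_p$ and vanishes on $[\Delta,G]$, so it is invariant. Conversely, an invariant $\psi\in C(R/E)_p$ extends to $\tilde\psi\in G^\vee$, because $p\nmid[G:\Delta]$. The character $\tilde\psi$ vanishes on a Sylow $p$-subgroup of $H$, hence on $H[G,G]$. Thus $\psi\in C(R_{\rm Ab}/E)$.

By (i), we obtain
$$N(R_{\rm Ab}/E)/N(R/E)\cong{\rm Hom}_{G_E}\big(C(R/E)/C(R/E)^{G_E},\,B(E)\big).$$
By (2.1) (ii), the right-hand side is zero exactly when no nontrivial composition factor of $C(R/E)$ embeds in $B(E)$. ∎

## 4. Brauer modules of function fields and the proof of Theorem 1.2 (ii)

Towers of generic splitting fields have been used to control Brauer groups in [10] and [16], and to realize Demushkin groups in [12] and [1]. Their use with Weil restrictions to produce quasilocal fields comes from [7]. What we add is a homomorphism into $B$ which is carried along the tower and decides which classes are to be split.

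Let $K'/K$ be regular, with $K_{\rm sep}\subseteq K'_{\rm sep}$. The map $G_{K'}\to G_K$ is onto, and it sends $\Delta_p(K')$ onto $\Delta_p(K)$. Hence coprime $G_K$-modules are coprime $G_{K'}$-modules, and there is a natural map $\iota\colon B(K)\to B(K')$. We use the following facts.

**(4.1)** (i) The kernel of $\iota$ on $B(K)_p$ is ${\rm Br}(K_{p'}K'/K_{p'})_p$, since $K'_{p'}/K_{p'}K'$ has degree prime to $p$.

(ii) For $F\in{\rm Fe}(K)$, we have $FK'\cap K'_{p'}=(F\cap K_{p'})K'$. Hence $\lambda_{FK'}\circ\rho_{F/FK'}=\iota\circ\lambda_F$.

(iii) Let $K_\infty$ be the union of a chain of regular extensions $K_i$. Each $F\in{\rm Fe}(K_\infty)$, each element of ${\rm Br}(F)$ and each finite $G_{K_\infty}$-module is defined over some $K_i$. Moreover, $B(K_\infty)=\varinjlim B(K_i)$.

Fix $E_0$, $B$ and $\varphi$ as in Theorem 1.2 (ii). A *marked field* is a regular extension $K/E_0$ with a $G_K$-homomorphism $\varphi_K\colon B(K)\to B$. A marked field $K'$ *extends* $K$ if $K'/K$ is regular and $\varphi_{K'}\circ\iota=\varphi_K$. From (2.1) (iii) we get:

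**(4.2)** If $K$ is marked, $K'/K$ is regular and ${\rm Ker}\,\iota\subseteq{\rm Ker}\,\varphi_K$, then $K'$ has a marking that extends the marking of $K$.

The first lemma uses the construction of [17].

**Lemma 4.1.** *Let $K$ be a field and $\Pi$ a direct product of finite groups. There is a regular extension $K'/K$ such that $\iota$ is injective and $\Pi$ is a Galois group over $K'$.*

*Proof.* Let $\Pi$ permute a set $x$ of indeterminates indexed by the disjoint union of its factors, and put $K'=K(x)^\Pi$. The action is faithful with open stabilizers, so $K(x)/K'$ is Galois with group $\Pi$. Since $K'\subseteq K(x)$, the extension $K'/K$ is regular, and $\iota$ is injective by (4.1) (i). ∎

The kernel computation in the next lemma is a form of [9, Proposition 2.6].

**Lemma 4.2.** *Let $F\in{\rm Fe}(K)$ and $\alpha\in{\rm Br}(F)$. There is a regular extension $K'/K$ such that $FK'$ splits $\alpha$ and ${\rm Ker}\,\iota$ is the submodule generated by $\lambda_F(\alpha)$.*

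*Proof.* Let $S$ be a Brauer–Severi $F$-variety of positive dimension with class $\alpha$. Let $X$ be its Weil restriction to $K$, and put $K'=K(X)$. The projection $X_F\to S$ shows that $FK'$ splits $\alpha$.

The variety $\bar X=X_{K_{\rm sep}}$ is a product of projective spaces indexed by $G_K/G_F$. So ${\rm Pic}(\bar X)$ is the permutation module $\mathbb Z[G_K/G_F]$, generated by the pull-back $e$ of the hyperplane class of $S$. For $K\subseteq L\subseteq K_{\rm sep}$, the exact sequence
$$1\to K_{\rm sep}^*\to K_{\rm sep}(X)^*\to{\rm Div}(\bar X)\to{\rm Pic}(\bar X)\to0$$
gives a connecting map $\delta_L\colon{\rm Pic}(\bar X)^{G_L}\to{\rm Br}(L)$. Its image is ${\rm Br}(L(X)/L)$, and $\delta_F(e)=\pm\alpha$ [11, Sect. 5.4]. Being connecting maps, the $\delta_L$ commute with restriction, corestriction and conjugation.

Take $L=K_{p'}$. The $G_L$-invariants of ${\rm Pic}(\bar X)$ are spanned by the orbit sums. As $G_L$ is normal in $G_K$, these are the conjugates of ${\rm cor}_{FL/L}(e)$. So ${\rm Br}(L(X)/L)$ is generated by the conjugates of ${\rm Cor}_{FL/L}(\rho_{F/FL}(\alpha))$. Taking $p$-components and applying (4.1) (i) proves the lemma. ∎

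**Lemma 4.3.** *Let $K$ be a marked field over which all finite cyclic groups are Galois groups, and let $b\in B_p$. Then $K$ has a marked extension $K'$ with $b\in\varphi_{K'}(B(K'))$.*

*Proof.* Choose $n$ with $p^nb=0$, and a character $\psi$ of $G_K$ of order $p^n$. Choose $L\in{\rm Gal}(K)$ of degree prime to $p$ such that $G_L$ fixes $b$, and put $Q=G(L/K)$. Let $Q$ act on $L(y_\sigma\colon\sigma\in Q)$ through its action on $L$ and the rule $\tau y_\sigma=y_{\tau\sigma}$. Denote the fixed field by $K'$.

Put $k=K_{p'}$. Then $K'/K$ is regular and $kK'=k(y)$, so $\iota$ is injective. The classes
$$\beta_\sigma=(\psi,y_\sigma)\in{\rm Br}(k(y))_p\subseteq B(K')_p$$
are permuted by $G_{K'}$ through $Q$.

These classes and the image of ${\rm Br}(k)$ lie in the subgroup $H^2(G_k,K_{\rm sep}(y)^*)$ of ${\rm Br}(k(y))$. The $y_\sigma$-adic valuation maps this subgroup to $H^2(G_k,\mathbb Z)={\rm Hom}(G_k,\mathbb Q/\mathbb Z)$. It kills ${\rm Br}(k)$ and every $\beta_\tau$ with $\tau\ne\sigma$. It sends $\beta_\sigma$ to $\psi|_{G_k}$, which has order $p^n$.

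Hence $\iota B(K)$ and the $\beta_\sigma$ generate a submodule isomorphic to $B(K)\oplus(\mathbb Z/p^n\mathbb Z)[Q]$. Map it to $B$ by $\varphi_K$ and $\beta_\sigma\mapsto\sigma b$, and extend to $B(K')$ by (2.1) (iii). ∎

*Proof of Theorem 1.2 (ii).* By Lemma 4.1 and (4.2), $(E_0,\varphi)$ has a marked extension $K_1$ over which all finite groups are Galois groups. This property persists in regular extensions.

Given $K_n$, well-order the set consisting of the elements of all $B_p$ and of the pairs $(F,\alpha)$ such that $F\in{\rm Fe}(K_n)$, $\alpha\in{\rm Br}(F)$ and $\varphi_{K_n}\lambda_F(\alpha)=0$. By (4.1) (ii), the condition on a pair is preserved in marked extensions. Treat the members of this set in turn, using Lemma 4.3 for the elements, and Lemma 4.2 with (4.2) for the pairs. Take unions at limit ordinals. The result is a marked extension $K_{n+1}$ such that $\varphi_{K_{n+1}}$ is onto and $FK_{n+1}$ splits $\alpha$ for every listed pair.

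Put $E=\bigcup_nK_n$, with the limit marking $\varphi_E$, which is onto. Let $F\in{\rm Fe}(E)$ and $\alpha\in{\rm Br}(F)$ satisfy $\varphi_E\lambda_F(\alpha)=0$. By (4.1), this pair comes from a listed pair over some $K_n$, so $\alpha=0$. Thus $\varphi_E\circ\lambda_F$ is injective for every $F$.

Each element of $B(E)_p$ lies in the image of $\lambda_F$ for some finite extension $F$ of $E$ in $E_{p'}$. Hence $\varphi_E$ is an isomorphism, $B(E)$ is divisible, and all $\lambda_F$ are injective. By Proposition 2.3, $E$ is nonreal and quasilocal. ∎

## 5. Proof of Theorem 1.3

To a nontrivial simple coprime module $V$ we attach the group $A(V)=V^\vee\rtimes Q_V$, which lies in ${\rm Aff}$.

**Lemma 5.1.** *Let $M\in{\rm Gal}(K)$ and $G=G(M/K)$.*

(i) *Let $V$ be a nontrivial composition factor of $C(M/K)$. Then $M$ contains a field $M'\in{\rm Gal}(K)$ such that $G(M'/K)\cong A(V)$ and $V$ embeds in $C(M'/K)$.*

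(ii) *Every quotient of $G$ lying in ${\rm Aff}$ is isomorphic to $A(V)$, for some nontrivial composition factor $V$ of $C(M/K)$.*

*Proof.* For a prime $p$, let $\Delta$ be generated by the $p$-elements of $G$, so that $C(M/K)_p=\Delta^\vee$.

(i) Let $p$ be the exponent of $V$. By (2.1) (ii), we may regard $V$ as a submodule of $\Delta^\vee$. The common kernel $W$ of its elements is normal in $G$, and $\Delta/W\cong V^\vee$. By the Schur–Zassenhaus theorem, $G/W\cong V^\vee\rtimes G/\Delta$. Factoring out the kernel of the action of $G/\Delta$ on $V^\vee$ gives the required quotient $A(V)$.

(ii) An epimorphism $G\to U\rtimes Q\in{\rm Aff}$, where $U$ is a $p$-group, maps $\Delta$ onto $U$. So $V=U^\vee$ is a submodule of $\Delta^\vee$, and $A(V)\cong U\rtimes Q$. ∎

The next result prescribes the nontrivial simple submodules of $B(E)$, including those which are not defined over the ground field.

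**Proposition 5.2.** *Let $E_1$ be a field, $T$ a divisible abelian torsion group and $h\colon{\rm Br}(E_1)\to T$ a homomorphism. Suppose that each regular extension $K/E_1$ is assigned a set $\mathcal S(K)$ of isomorphism classes of nontrivial simple coprime $G_K$-modules. Assume that, for every regular $K'/K$, such a $G_K$-module lies in $\mathcal S(K)$ if and only if its inflation lies in $\mathcal S(K')$.*

*Then $E_1$ has a nonreal quasilocal regular extension $E$ such that:*

(i) *Some isomorphism ${\rm Br}(E)\cong T$ turns $\rho_{E_1/E}$ into $h$, and all finite groups are Galois groups over $E$;*

(ii) *A nontrivial simple module embeds in $B(E)$ if and only if it lies in $\mathcal S(E)$.*

*Proof.* We construct a tower of regular extensions $E_n$. Given $E_n$, put
$$B_n=T\oplus\bigoplus_{V\in\mathcal S(E_n)}I(V),$$
where $T$ has trivial action. The hypothesis on $\mathcal S$ gives $B_{n-1}\subseteq B_n$.

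By (2.1) (iii), $h$ extends to a homomorphism $B(E_1)\to B_1$. Theorem 1.2 (ii) gives $E_2$ with $B(E_2)\cong B_1$. For $n\ge2$, apply the same theorem to $B(E_n)\cong B_{n-1}\subseteq B_n$ to obtain $E_{n+1}$ with $B(E_{n+1})\cong B_n$.

Let $E=\bigcup_nE_n$. By (4.1), the maps $\lambda_F$ over $E$ are direct limits of injective maps, and
$$B(E)\cong\bigcup_nB_n=T\oplus\bigoplus_{V\in\mathcal S(E)}I(V).$$
Proposition 2.3 shows that $E$ is nonreal and quasilocal. Since ${\rm Br}(E)\cong B(E)^{G_E}=T$, both assertions follow. ∎

*Proof of Theorem 1.3.* As in [7], we start with two independent supplies of Galois extensions. By Lemma 4.1, there is a regular extension $E_1/E_0$ such that $\rho_{E_0/E_1}$ is injective and $E_1$ has linearly disjoint Galois extensions $\Sigma_1$ and $\Sigma_2$, each containing Galois subextensions with all finite groups. Extend $h$ to ${\rm Br}(E_1)$.

For a regular $K/E_1$, let $\mathcal S(K)$ consist of the nontrivial simple coprime modules $V$ satisfying at least one of the following conditions:

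(a) $A(V)\notin\chi'$;

(b) $A(V)\notin\chi$, and $G_{\Sigma_2K}$ acts trivially on $V$.

Inflation along a regular extension affects neither condition. Let $E$ be the field given by Proposition 5.2. Then (i) holds. By Theorem 1.1 (ii), an extension $R/E$ is norm-limited if and only if no composition factor of $C(R/E)$ lies in $\mathcal S(E)$. Note that $A(V)\notin\chi$ for all $V\in\mathcal S(E)$.

(ii) Let $G(M/E)\in\widehat\chi$. By Lemma 5.1 (i), every nontrivial composition factor $V$ of $C(R/E)\subseteq C(M/E)$ has $A(V)\in\chi$. So $R/E$ is norm-limited.

Now let $\chi$ be abelian closed and $G(M/E)\in\chi$. A nontrivial simple submodule $V$ of $B(E)^{G_M}$ would have $Q_V\in\chi$, hence $A(V)\in\chi$, which is impossible. By (2.1) (ii), it follows that $B(E)^{G_R}=B(E)^{G_E}$. Under the isomorphisms $\lambda_E$ and $\lambda_R$, the map $\rho_{E/R}$ becomes multiplication by $[R:R\cap E_{p'}]$ on $T_p$. It is therefore onto.

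(iii) If $G(M/E)\notin\widehat{\chi'}$, Lemma 5.1 (ii) gives a composition factor of $C(M/E)$ satisfying (a).

(iv) Let $G\in\widehat{\chi'}\setminus\widehat\chi$. For $j=1,2$, choose $M_j\in{\rm Gal}(E)$ inside $\Sigma_jE$ with group $G$. By Lemma 5.1 (ii), some composition factor of $C(M_2/E)$ satisfies (b). So $M_2/E$ is not norm-limited.

Let $V$ be a nontrivial composition factor of $C(M_1/E)$. It does not satisfy (a), by Lemma 5.1 (i). It does not satisfy (b) either, since $G_{\Sigma_1E}$ acts trivially on it and $G_{\Sigma_1E}G_{\Sigma_2E}=G_E$. Hence $M_1/E$ is norm-limited. ∎

## 6. Class fields and the limits of norm limitation

Let $E$ be quasilocal. Call a finite submodule $Y\subseteq C(E)$ *visible* if all its composition factors embed in $B(E)$. For any finite submodule $Y$, put
$$Y^\perp=\{c\in E^*\colon(\psi,c)=0\text{ for all }\psi\in Y\}.$$
The following result extends to all quasilocal fields the existence and uniqueness of class fields, proved in [3] and [6] for the fields studied there.

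**Proposition 6.1.** (i) *The map $Y\mapsto Y^\perp$ is an inclusion-reversing bijection from the visible submodules of $C(E)$ onto the norm groups $N(R/E)$, $R\in{\rm Fe}(E)$. It takes sums to intersections and intersections to products.*

(ii) *For each visible $Y$, there is a field $R_Y\in{\rm Fe}(E)$ of degree $|Y|$ with $N(R_Y/E)=Y^\perp$. It embeds over $E$ in a field $R\in{\rm Fe}(E)$ if and only if $N(R/E)\subseteq Y^\perp$. These properties determine $R_Y$ up to $E$-isomorphism.*

*Proof.* For any finite submodule $Y\subseteq C(E)$, we first construct a field $R_Y$ of degree $|Y|$ such that:

**(6.1)** $R_Y$ embeds in $R$ if and only if $Y\subseteq C(R/E)$.

Suppose that $Y=Y_p$, and let $W\subseteq\Delta_p(E)$ be the common kernel of its elements. The group $G_E/W$ is an extension of a group of order prime to $p$ by $\Delta_p(E)/W\cong Y^\vee$. By the Schur–Zassenhaus theorem, $Y^\vee$ has complements, they are all conjugate, and each closed subgroup meeting $Y^\vee$ trivially lies in one of them. Let $R_Y$ be the fixed field of a complement. The inclusion $Y\subseteq C(R/E)$ means that the image of $G_R$ meets $Y^\vee$ trivially, which proves (6.1). In general, take the tensor product of the fields $R_{Y_p}$, whose degrees are pairwise coprime.

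Put $Y'=C(R_Y/E)$. By (6.1), $Y\subseteq Y'$ and $R_{Y'}$ embeds in $R_Y$. Comparing degrees gives $Y'=Y$. By Theorem 1.1, the map $E^*\to{\rm Hom}_{G_E}(Y,B(E))$ is therefore onto, with kernel $Y^\perp=N(R_Y/E)$.

By (2.1) (ii), $Y$ is the direct sum of a largest visible submodule $Y^+$ and a submodule with no nonzero homomorphism to $B(E)$. So $Y^\perp=(Y^+)^\perp$, and every norm group equals $(C(R/E)^+)^\perp$ for the corresponding $R$.

Let $Y_1$ and $Y_2$ be visible. If $Y_2\not\subseteq Y_1$, then some nonzero homomorphism $Y_1+Y_2\to B(E)$ vanishes on $Y_1$. It is induced by an element of $Y_1^\perp\setminus Y_2^\perp$. Thus $Y_1^\perp\subseteq Y_2^\perp$ if and only if $Y_2\subseteq Y_1$. Together with (6.1), this proves the bijectivity in (i) and all of (ii).

The equality $(Y_1+Y_2)^\perp=Y_1^\perp\cap Y_2^\perp$ is clear. Let $c\in(Y_1\cap Y_2)^\perp$. The homomorphism equal to $(\,\cdot\,,c)$ on $Y_1$ and to zero on $Y_2$ is induced by some $c_2\in Y_2^\perp$, and $c/c_2\in Y_1^\perp$. Hence $(Y_1\cap Y_2)^\perp=Y_1^\perp Y_2^\perp$. ∎

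*Proof of (1.3).* By Theorem 1.1 (ii) and Lemma 5.1 (i), the following holds for a quasilocal field $E$:

**(6.2)** A field $M\in{\rm Gal}(E)$ is norm-limited if and only if all its Galois subextensions with groups in ${\rm Aff}$ are norm-limited.

This gives (1.3) (i), since a simple group has no quotient in ${\rm Aff}$. It also shows that an exact class satisfies $\chi=\widehat\chi$. The converse is the case $\chi'=\chi$ of Theorem 1.3.

Now let $\chi=\widehat\chi$ be a formation different from ${\rm Fin}$. Choose $A=U\rtimes Q\in{\rm Aff}\setminus\chi$ of least order, where $U$ is a $p$-group. By minimality, $Q\in\widehat\chi$. Let $S={\rm SL}_{2p}(\mathbb F_\ell)$, for a prime $\ell\equiv1\pmod p$. This group is quasisimple and has a central element of order $p$. Let $G=S\wr Q$ be the regular wreath product.

Consider a quotient $U_1\rtimes Q_1\in{\rm Aff}$ of $G$, and let $W$ be the image of the base group in it. Suppose that $W\ne1$. Then $W$ contains $U_1$, which is the unique minimal normal subgroup and is its own centralizer. Abelian normal subgroups of a quotient of a direct power of $S$ are central, so $W=U_1$. This is impossible because $W$ is perfect. Hence all quotients of $G$ in ${\rm Aff}$ are quotients of $Q$, and $G\in\widehat\chi=\chi$.

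We finish with a standard device of formation theory (see [8]). The centre of the base group contains a subgroup $Z\cong\mathbb F_p[Q]$ which is normal in $G$. The subdirect product $G\times_{G/Z}G\cong Z\rtimes G$ lies in $\chi$. It maps onto $Z\rtimes Q$, and hence onto $A$. This contradicts $A\notin\chi$. ∎

*Proof of (1.4).* For $\chi=\chi'={\rm Fin}$, assertion (1.2) follows from Theorem 1.3. Suppose that $\chi\ne{\rm Fin}$. As $\chi$ is closed under subgroups, it omits some alternating group $A_n$ with $n\ge5$. Then (1.2) (i) and (iii), or else (1.2) (iv), require an $A_n$-extension of $E$ which is not norm-limited. By (1.3) (i), there is none.

For the second assertion, note that an abelian closed class contains all solvable groups. A solvable nonnilpotent group has a nonnilpotent quotient whose proper quotients are all nilpotent. This quotient is primitive, so it has the form $U\rtimes Q$, where $Q$ is nilpotent and acts faithfully and irreducibly on the $p$-group $U$. Then $p\nmid|Q|$, so the quotient lies in ${\rm Aff}$. Thus, for each class $\chi$ allowed in (1.2), $\chi$ and $\widehat\chi$ have the same solvable members. Theorem 1.3 now applies. ∎

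**Remark 6.2.** In [7], the quasilocal property of the constructed field is deduced from Proposition 3.4 of that paper. Its condition (c) concerns only $p$-extensions $M'/M$ with both fields Galois over $E$. The proof that (c) is sufficient applies it to an extension of a field $R$ which need not be Galois over $E$. The proof of Lemma 2.2 shows that every $p$-element of $G(M/E)$ must act trivially on ${\rm Br}(M)_p$, whether or not it lies in a normal $p$-subgroup. This is the constraint behind (1.3) (i).

**Remark 6.3.** For a quasilocal field $E$ over which all finite groups occur, let $\chi'(E)$ be the class of groups having at least one norm-limited realization. Theorem 1.3 realizes every class of the form $\widehat{\chi'}$ in this way. Other classes occur too, and we do not classify them, because they depend on embedding problems over $E$.

For an example, apply Proposition 5.2 with $E_1=\mathbb Q$ and $h$ injective. Let $\mathcal S(K)$ consist of all nontrivial simple coprime modules except $\mu_3$. Then the $S_3$-extension $E(\sqrt[3]2,\sqrt{-3})$ is norm-limited. The only quotient of the dicyclic group $\mathbb Z/3\rtimes\mathbb Z/4$ lying in ${\rm Aff}$ is $S_3$. But a norm-limited extension with this group would embed $E(\sqrt{-3})$ in a cyclic quartic extension. That is impossible, since the quaternion algebra $(-3,-1)$ is not split over $E$.

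Finally, our construction gives no upper bound on the group $G_E$. It therefore leaves open Chipchakov's problem [5, (2.5) (i)] on the Brauer groups of strictly quasilocal fields, in the case where some primary components vanish.

## References

[1] T. Bar-On, N. Nikolov, Demushkin groups of uncountable rank. arXiv:2309.04007.

[2] I.D. Chipchakov, On nilpotent Galois groups and the scope of the norm limitation theorem in one-dimensional abstract local class field theory. Acta Univ. Apulensis 10 (2005), 149–167.

[3] I.D. Chipchakov, Class field theory for strictly quasilocal fields with Henselian discrete valuations. Manuscripta Math. 119 (2006), 383–394.

[4] I.D. Chipchakov, On the residue fields of Henselian valued stable fields. J. Algebra 319 (2008), 16–49.

[5] I.D. Chipchakov, Primarily quasilocal fields and 1-dimensional abstract local class field theory. arXiv:math/0506515.

[6] I.D. Chipchakov, Norm groups and class fields of formally real quasilocal fields. arXiv:math/0508019.

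[7] I.D. Chipchakov, On the Brauer groups of quasilocal fields and the norm groups of their finite Galois extensions. arXiv:0707.4245.

[8] K. Doerk, T. Hawkes, Finite Soluble Groups. De Gruyter, Berlin, 1992.

[9] B. Fein, D.J. Saltman, M. Schacher, Embedding problems for finite dimensional division algebras. J. Algebra 167 (1994), 588–626.

[10] B. Fein, M. Schacher, Relative Brauer groups, I. J. Reine Angew. Math. 321 (1981), 179–194.

[11] P. Gille, T. Szamuely, Central Simple Algebras and Galois Cohomology. Cambridge Univ. Press, 2006.

[12] J. Mináč, R. Ware, Demushkin groups of rank $\aleph_0$ as absolute Galois groups. Manuscripta Math. 73 (1991), 411–421.

[13] R. Pierce, Associative Algebras. Springer, New York, 1982.

[14] J.-P. Serre, Cohomologie Galoisienne. Lecture Notes in Math. 5, Springer, Berlin, 1965.

[15] J.-P. Serre, Local Fields. Springer, New York, 1979.

[16] M. Van den Bergh, A. Schofield, Division algebra coproducts of index $n$. Trans. Amer. Math. Soc. 341 (1994), 505–518.

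[17] W.C. Waterhouse, Profinite groups are Galois groups. Proc. Amer. Math. Soc. 42 (1974), 639–640.
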